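\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathfrak A}
\newcommand{\mc}{\mathcal}
\newcommand{\dom}[1]{\mathcal D(#1)}
\newcommand{\grae}{\lim_{\eps\to 0}}

\title{On Portenko's approximation as a change of weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bobrowski and Pilipenko have shown that a drift concentrating at the center of
a star graph turns a Walsh process into another Walsh process, with explicitly
transformed parameters. We give a short proof that covers at once the interval,
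the finite star and the infinite star. The drift and the vertex condition are
encoded in a single weight. The resolvent then comes from the Riesz
representation theorem, and its convergence in the supremum norm from the
Cauchy--Schwarz inequality and dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

Skew Brownian motion with parameter $p\in(0,1)$ goes back to It\^o and McKean
\cite{ito}. It moves like a Brownian motion away from the origin, and functions
in the domain of its generator obey
\begin{equation}\label{skew}
 pf'(0+)=(1-p)f'(0-).
\end{equation}
Walsh's spider process \cite{walsh} is its analogue on a star graph, with one
probability $p_i$ attached to each edge.

Portenko \cite{portenko} found that skewness can be produced by ordinary
drifts. Let $a_\eps$, $\eps>0$, be continuous functions such that
\begin{equation}\label{drift}
 \sup_{\eps>0}\int_\R|a_\eps(z)|\ud z<\infty,\qquad
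 \grae\int_x^y a_\eps(z)\ud z=
 \begin{cases}\alpha,& x<0<y,\\ 0,& xy>0.\end{cases}
\end{equation}
Then the diffusions generated by $\frac12f''+a_\eps f'$ approach the skew
Brownian motion with parameter $1/(1+\e^{-2\alpha})$. Bobrowski and Pilipenko
\cite{bp} have extended this theorem to processes that are skew from the
outset, and to Walsh processes on finite and infinite stars. They assemble the
resolvents from solutions of Sturm--Liouville equations, and prove convergence
of these solutions by fixed point arguments. Each of the three state spaces
calls for a separate analysis.

Our aim is to obtain all three convergence theorems from one estimate. In
Section~\ref{sec:main} we write the generators as $(\rho f')'/(2\rho)$, state
that the semigroup depends continuously on the weight $\rho$
(Theorem~\ref{thm:main}), and read off the theorems of \cite{bp}.
Section~\ref{sec:proof} contains the proof, including that of generation. It
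uses no Green functions or special solutions, and the infinite star is not
approximated by finite ones. Section~\ref{sec:proc} restates the result in
terms of processes.

We close with the sources of the method. Writing a generator with a weight is
an instance of Feller's canonical form; for rescaled drifts on the line, the
approach through this form and semigroup convergence is due to Rosenkrantz
\cite{rosenkrantz}. The argument closest to ours is in Lejay's survey
\cite[Section 3.4]{lejay}. There, too, the problem on the line is reduced to
pointwise convergence of weights, after which general convergence theorems for
divergence form operators and Gaussian and H\"older bounds on transition
densities are invoked. On the infinite star, convergence in law also follows
from the recent, much more general, criterion of Koralov and Tao \cite{kt}.
Its proof estimates the passages of a path to and from the vertex, and rests on
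the Freidlin--Wentzell criterion for the line \cite{fw}. We use none of these
results. Our ingredients are the variational treatment of boundary value
problems (see \cite[Chapter 8]{brezis}, and \cite{kms} for networks) and the
usual energy estimate for a change of coefficients (see e.g.\
\cite[Section 2]{ab}). Both are classical. The point of this note is that they
suffice, because on a graph the energy norm dominates the supremum norm.

\section{Portenko-type approximation on star graphs}\label{sec:main}

Fix an integer $k\ge2$ and a length $r\in(0,\infty]$, and put
$I\coloneqq[0,r]\cap\R$. Let $K$ be the compact space made of $k$ copies of
$[0,r]$ glued at $0$. Its \emph{vertices} are the center and the $k$ outer
ends. The space $\mc C$ of real continuous functions on $K$ carries the
supremum norm $\|\cdot\|$. We write its members as $f=(f_1,\dots,f_k)$, where
the $f_i\in C[0,r]$ share the value $f(0)$ at $0$. If $r=\infty$, each $f_i$
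thus has a finite limit at infinity.

A \emph{weight with bound} $c\ge1$ is a tuple $\rho=(\rho_1,\dots,\rho_k)$ of
functions in $C^1(I)$ with $c^{-1}\le\rho_i\le c$. The values $\rho_i(0)$ may
differ. We define
\begin{equation}\label{gen}
 (\A_\rho f)_i\coloneqq\frac{(\rho_if_i')'}{2\rho_i}
 =\frac12f_i''+\frac{\rho_i'}{2\rho_i}f_i'
\end{equation}
on the set $\dom{\A_\rho}$ of those $f\in\mc C$ for which
\begin{itemize}
\item[(a)] $f_i\in C^2(I)$ for all $i$;
\item[(b)] $\sum_i\rho_i(0)f_i'(0)=0$ and, if $r<\infty$, $f_i'(r)=0$ for
all $i$;
\item[(c)] \eqref{gen} defines a member of $\mc C$: the $k$ functions agree at
$0$ and, if $r=\infty$, have finite limits at infinity.
\end{itemize}
By a Feller generator we mean the generator of a strongly continuous semigroup
of positive contractions in $\mc C$ that preserve constants.

\begin{thm}\label{thm:main}
For every weight $\rho$, the operator $\A_\rho$ is a Feller generator. If
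$\rho_\eps$, $\eps\ge0$, are weights with a common bound and
$\grae\rho_\eps=\rho_0$ almost everywhere on each edge, then
\[ \grae\e^{t\A_{\rho_\eps}}g=\e^{t\A_{\rho_0}}g,\qquad g\in\mc C, \]
in the norm of $\mc C$, uniformly for $t$ in bounded subsets of $[0,\infty)$.
\end{thm}

The first corollary is \cite[Theorem 4.1]{bp} when $r<\infty$. When
$r=\infty$, it is the semigroup form of \cite[Theorems 5.5 and 5.8]{bp}.

\begin{corollary}\label{cor:walsh}
Let $p_1,\dots,p_k>0$ add up to $1$, and let $a_{\eps,i}\in C(I)$ and
$\alpha_i\in\R$ satisfy, for each $i$,
\[ \sup_{\eps>0}\int_0^r|a_{\eps,i}(z)|\ud z<\infty,\qquad
 \grae\int_0^xa_{\eps,i}(z)\ud z=\alpha_i,\quad 0<x<r. \]
Let $(\A_\eps f)_i\coloneqq\frac12f_i''+a_{\eps,i}f_i'$, with domain described
by \textup{(a)--(c)} with $p_i$ in place of $\rho_i(0)$. Let $\A_0$ be the
Walsh generator, defined in the same way with zero drift and with parameters
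\[ \widetilde p_i\coloneqq\frac{p_i\e^{2\alpha_i}}{\sum_jp_j\e^{2\alpha_j}}. \]
Then all $\A_\eps$, $\eps\ge0$, are Feller generators, and
$\grae\e^{t\A_\eps}=\e^{t\A_0}$ strongly, uniformly for $t$ in bounded sets.
\end{corollary}

\begin{proof}
The weights
\[ \rho_{\eps,i}(x)\coloneqq p_i\,\e^{2\int_0^xa_{\eps,i}(z)\ud z},\qquad
 \rho_{0,i}(x)\coloneqq p_i\,\e^{2\alpha_i} \]
have a common bound, and $\rho_{\eps,i}\to\rho_{0,i}$ on $(0,r)$. Moreover,
$\A_\eps=\A_{\rho_\eps}$ for all $\eps\ge0$, by \eqref{gen} and (b).
\end{proof}

The second corollary is, for $r<\infty$, \cite[Theorem 2.1]{bp} under the
weaker assumptions of \cite[Remark 2.2(b)]{bp}. For $r=\infty$ and $p=\frac12$
it is Portenko's theorem.

\begin{corollary}\label{cor:skew}
Let $p\in(0,1)$, and let $a_\eps\colon\R\to\R$ satisfy \eqref{drift} and be
continuous except for a possible jump at $0$. Consider the operator
$f\mapsto\frac12f''+a_\eps f'$ in $C[-r,r]$, defined for those $f$ that are of
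class $C^2$ on $I$ and on $-I$, satisfy \eqref{skew} and \textup(if
$r<\infty$\textup) $f'(\pm r)=0$, and have their image in $C[-r,r]$. This is a
Feller generator. As $\eps\to0$, its semigroup converges strongly, uniformly
for $t$ in bounded sets, to the one with zero drift and parameter
\[ \widetilde p\coloneqq\frac p{p+(1-p)\e^{-2\alpha}}. \]
\end{corollary}

\begin{proof}
Identify $[-r,r]$ with a star with two edges by $f_1(x)=f(x)$ and
$f_2(x)=f(-x)$. The operator becomes $\A_{\rho_\eps}$, where
\[ \rho_{\eps,1}(x)\coloneqq p\,\e^{2\int_{-1}^{x}a_\eps(z)\ud z},\qquad
 \rho_{\eps,2}(x)\coloneqq(1-p)\,\e^{2\int_{-1}^{-x}a_\eps(z)\ud z}. \]
(We integrate from $-1$ because $\int_0^xa_\eps(z)\ud z$ need not converge.) By
\eqref{drift}, these weights have a common bound and converge, for $x>0$, to
$(p\e^{2\alpha},1-p)$. This constant weight is proportional to
$(\widetilde p,1-\widetilde p)$.
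\end{proof}

The proof of Theorem~\ref{thm:main} relies on three textbook facts.
\begin{itemize}
\item \emph{Hille--Yosida} \cite[Chapter 4, Theorem 2.2]{ek}. Let $\A$ be a
closed, densely defined operator in $\mc C$ with $\A1=0$, such that
$\A f(x)\le0$ whenever $f\in\dom\A$ attains its maximum at $x$. If
$\lambda-\A$ has dense range for some $\lambda>0$, then $\A$ is a Feller
generator.
\item \emph{Trotter--Kato} \cite[Theorem III.4.8]{en}. Let $\A_n$ and $\A$
generate strongly continuous contraction semigroups. Then
$(\lambda-\A_n)^{-1}\to(\lambda-\A)^{-1}$ strongly for one (equivalently,
every) $\lambda>0$ if and only if $\e^{t\A_n}\to\e^{t\A}$ strongly, uniformly
for $t$ in bounded sets.
\item \emph{Sobolev} \cite[Theorems 8.2 and 8.8, Corollary 8.9]{brezis}. The
Hilbert space $H^1(0,r)$ embeds continuously in $C[0,r]$, also for $r=\infty$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

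Since one value of $\lambda$ is enough, we take $\lambda=\frac12$ and study the
equation
\[ f-2\A_\rho f=g. \]
For a tuple $u=(u_1,\dots,u_k)$ we write
$\int u\coloneqq\sum_i\int_0^ru_i(x)\ud x$. Products and derivatives of tuples
are taken edge by edge.

We use two subspaces of $\mc C$, neither of which depends on the weight. The
first, $\mc G$, consists of the functions that are of class $C^2$ on each edge
and constant in a neighborhood of each vertex. It is dense in $\mc C$ by the
Stone--Weierstrass theorem. The second is
\[ H\coloneqq\{v\in\mc C: v_i\in H^1(0,r)\text{ for all }i\},\qquad
 \|v\|_H^2\coloneqq\int\bigl[v^2+(v')^2\bigr]. \]
By the Sobolev embedding, $H$ is a closed subspace of $H^1(0,r)^k$, hence a
Hilbert space, and there is a $\kappa=\kappa(r)$ such that
\begin{equation}\label{sob}
 \|v\|\le\kappa\|v\|_H,\qquad v\in H.
\end{equation}

\subsection{The generation theorem}

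Fix a weight $\rho$ with bound $c$.

\begin{lemma}\label{lem:max}
The operator $\A_\rho$ is densely defined and closed. If $f\in\dom{\A_\rho}$
attains its maximum at $x\in K$, then $\A_\rho f(x)\le0$.
\end{lemma}

\begin{proof}
The domain is dense because it contains $\mc G$. Let $f\in\dom{\A_\rho}$ and
$\delta\coloneqq\min(r,1)$. By the mean value theorem, each subinterval of $I$
of length $\delta$ contains a point where $|f_i'|\le2\|f\|/\delta$.
Integrating $(\rho_if_i')'=2\rho_i(\A_\rho f)_i$ from that point gives
\begin{equation}\label{der}
 \sup_I|f_i'|\le2c^2\bigl(\delta^{-1}\|f\|+\delta\|\A_\rho f\|\bigr).
\end{equation}
Hence, if a sequence is Cauchy in the graph norm of $\A_\rho$, its first
derivatives converge uniformly on $I$, and by \eqref{gen} its second
derivatives converge uniformly on compact subsets of $I$. Thus \eqref{gen} and
(a)--(c) pass to the limit, and $\A_\rho$ is closed.

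Let $f$ attain its maximum at a finite point $x$ of the $i$th edge. Then
$f_i'(x)=0$. This is clear for $0<x<r$, and is part of (b) for $x=r$. For
$x=0$ it follows from (b), because $f_j'(0)\le0$ for all $j$. Taylor's formula
now gives $\A_\rho f(x)=\frac12f_i''(x)\le0$. Finally, $\A_\rho f$ vanishes at
an infinite end. Otherwise $(\rho_if_i')'$ would eventually have one sign and
stay away from $0$, so that $f_i'$ would be unbounded, contrary to \eqref{der}.
\end{proof}

\begin{lemma}\label{lem:riesz}
For each $g\in\mc G$ there is an $f\in\dom{\A_\rho}$ such that
$f-2\A_\rho f=g$, $f-g\in H$ and
\begin{equation}\label{weak}
 \int\rho\,\bigl[(f-g)v+f'v'\bigr]=0,\qquad v\in H.
\end{equation}
\end{lemma}

\begin{proof}
The inner product $\int\rho\,(uv+u'v')$ induces an equivalent norm on $H$. The
functional $v\mapsto-\int\rho\,g'v'$ is bounded on $H$, since $g'$ is
continuous and has bounded support. Let $h\in H$ represent this functional with
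respect to this inner product. Then $f\coloneqq g+h$ belongs to $\mc C$ and
satisfies \eqref{weak}.

Test functions supported inside a single edge show that
$(\rho_if_i')'=\rho_i(f_i-g_i)$ in the sense of distributions. The right-hand
side is continuous on $I$, so $\rho_if_i'\in C^1(I)$ and $f_i\in C^2(I)$. This
proves (a), (c) and $2\A_\rho f=f-g$. The integrand in \eqref{weak} is
therefore $(\rho f'v)'$, and for $v\in\mc G$ with bounded support we get
\[ \sum_i\rho_i(r)f_i'(r)v_i(r)-v(0)\sum_i\rho_i(0)f_i'(0)=0, \]
the first sum being absent if $r=\infty$. The values of $v$ at the finite
vertices are arbitrary, so (b) holds too.
\end{proof}

Since $\A_\rho1=0$ and $\mc G$ is dense, the two lemmas and the Hille--Yosida
theorem show that $\A_\rho$ is a Feller generator.

\subsection{Convergence of resolvents}

Let $\rho_\eps$, $\eps\ge0$, be as in Theorem~\ref{thm:main}, with common bound
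$c$. By the generation theorem, the operators
\[ J_\eps\coloneqq(1-2\A_{\rho_\eps})^{-1}
 =\tfrac12\bigl(\tfrac12-\A_{\rho_\eps}\bigr)^{-1} \]
are contractions in $\mc C$. In view of the Trotter--Kato theorem, the next
proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:conv}
We have $\grae\|J_\eps g-J_0g\|=0$ for all $g\in\mc C$.
\end{proposition}

\begin{proof}
As the $J_\eps$ are contractions, we may assume that $g\in\mc G$. Then
$J_\eps g$ is the function given by Lemma~\ref{lem:riesz} for $\rho_\eps$. Put
\[ f\coloneqq J_0g,\qquad v\coloneqq J_\eps g-f,\qquad
 \Phi\coloneqq(f-g)v+f'v'. \]
Since $v=(J_\eps g-g)-(f-g)$ lies in $H$, we can use it in \eqref{weak}, both
for $\rho_0$ and for $\rho_\eps$. This yields
\[ \int\rho_0\Phi=0\qquad\text{and}\qquad
 \int\rho_\eps\bigl[\Phi+v^2+(v')^2\bigr]=0. \]
Subtracting, and applying the Cauchy--Schwarz inequality, we obtain
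\[ c^{-1}\|v\|_H^2\le\int(\rho_0-\rho_\eps)\Phi
 \le\|v\|_H\Bigl(\int(\rho_\eps-\rho_0)^2
 \bigl[(f-g)^2+(f')^2\bigr]\Bigr)^{1/2}. \]
By \eqref{sob}, therefore,
\begin{equation}\label{key}
 \|J_\eps g-J_0g\|^2\le\kappa^2c^2\int(\rho_\eps-\rho_0)^2
 \bigl[(f-g)^2+(f')^2\bigr].
\end{equation}
The function in square brackets is integrable and does not depend on $\eps$.
The factor $(\rho_\eps-\rho_0)^2$ is at most $c^2$ and tends to $0$ almost
everywhere. Dominated convergence finishes the proof.
\end{proof}

\begin{remark}
On a finite graph, \eqref{key} gives more than strong convergence. Indeed,
$\|f\|\le\|g\|$ and $\|\A_{\rho_0}f\|=\frac12\|f-g\|\le\|g\|$, so by
\eqref{der} the square bracket is at most a constant times $\|g\|^2$. Since
$\mc G$ is dense,
\[ \|J_\eps-J_0\|_{\mc C\to\mc C}^2\le C(r,c)\int(\rho_\eps-\rho_0)^2, \]
and for $r<\infty$ the right-hand side tends to $0$.
\end{remark}

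\section{Convergence of processes}\label{sec:proc}

On the infinite star, \cite[Theorem 5.5]{bp} is phrased as convergence in
distribution of processes that are constructed by concatenation. For
completeness, we record the routine passage to this form.

\begin{corollary}\label{cor:proc}
In the setting of Theorem~\ref{thm:main}, the Feller processes $X_\eps$
generated by $\A_{\rho_\eps}$ have continuous paths. If $X_\eps(0)\to X_0(0)$
in distribution, then $X_\eps\to X_0$ in distribution in $C([0,\infty),K)$.
\end{corollary}

\begin{proof}
Given $x\in K$ and an open set $U\ni x$, choose a nonnegative $g\in\mc G$ that
vanishes near $x$ and equals $1$ outside $U$. As $t\to0+$,
\[ t^{-1}\mathsf P_x(X_\eps(t)\notin U)
 \le t^{-1}\bigl(\e^{t\A_{\rho_\eps}}g(x)-g(x)\bigr)
 \longrightarrow\A_{\rho_\eps}g(x)=0. \]
A c\`adl\`ag Feller process with this property has continuous paths
\cite[Chapter 4, Proposition 2.9]{ek}. Next, strong convergence of Feller
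semigroups and weak convergence of initial laws imply weak convergence in the
Skorokhod space \cite[Chapter 4, Theorem 2.5]{ek}. On continuous paths, the
Skorokhod topology is that of locally uniform convergence.
\end{proof}

It remains to check that, for the operators $\A_\eps$ of
Corollary~\ref{cor:walsh} with $r=\infty$, these are the processes of
\cite{bp}. There, one fixes $R<\infty$ and lets a process $\widetilde X_\eps$
alternate between two stages.
\begin{itemize}
\item[(i)] From a point at distance less than $R$ from the center, it follows
the corresponding process on the star with edges of length $R$, until it
reaches distance $R$.
\item[(ii)] From any other finite point of the $i$th edge, it follows the
diffusion on $\R$ generated by $\frac12f''+a_{\eps,i}(|\cdot|)f'$, until it
reaches $0$.
\end{itemize}
The infinite ends are traps. For $\eps=0$ the drift is zero and the parameters
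are $\widetilde p_i$.

\begin{proposition}
For $\eps\ge0$, the processes $\widetilde X_\eps$ and $X_\eps$ started at the
same point have the same law.
\end{proposition}

\begin{proof}
The martingale problem for a Feller generator has a unique solution for each
initial law \cite[Chapter 4, Theorem 4.1]{ek}. So it suffices to show that, for
$f\in\dom{\A_\eps}$,
\[ N(t)\coloneqq f(\widetilde X_\eps(t))
 -\int_0^t\A_\eps f(\widetilde X_\eps(s))\ud s \]
is a martingale. For a start at an infinite end this holds because $\A_\eps f$
vanishes there (see the proof of Lemma~\ref{lem:max}).

For stage (ii), extend $f_i$ to a $C^2$ function on $\R$ that vanishes on
$(-\infty,-1]$. By Dynkin's formula, the increments of $N$ during this stage
form a martingale. For stage (i), multiply $f$ by a smooth cutoff that equals
$1$ up to distance $R'<R$ and vanishes near distance $R$. The product is in the
domain of the generator on the finite star, so the same conclusion holds until
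distance $R'$ is reached. Letting $R'\uparrow R$ extends it to the whole stage,
by continuity of paths and bounded convergence.

Thus $N$, stopped at the $n$th change of stage, is a martingale. These stopping
times tend to infinity, because the passages from the center to distance $R$
take independent, identically distributed, positive times. Since $N$ is bounded
on bounded time intervals, it is a martingale.
\end{proof}

\end{document}
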